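\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ddb}{i\partial\bar{\partial}}

\begin{document}

\title[Fibrations of orthogonal modular varieties]{Fibrations of orthogonal modular varieties and a gap in the Arakelov inequality}
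\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55, 14G35, 14D07, 32M15}
\keywords{orthogonal modular varieties, vector-valued modular forms, vanishing theorem, totally geodesic subvarieties, Arakelov inequality}

\begin{abstract}
Let $X$ be an orthogonal modular variety of dimension $n$, compact or not, and of arbitrary level.
We prove three rigidity properties of the maps from $X$ to other varieties:
(1) the image of a non-constant morphism has dimension $\geq n/2-3$;
(2) every component of a fiber of dimension $>(4n+2)/5$ is totally geodesic; and
(3) every variety of dimension $<n/2$ dominated by $X$ is rationally connected.
The second property comes from a gap in the Arakelov inequality.
A subvariety of dimension $\geq 3$ with nonzero Yukawa coupling is totally geodesic
as soon as its canonical class lies within an explicit distance of the smallest possible one.
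The proofs treat the second fundamental form of a subvariety as a vector-valued modular form of small weight,
and apply to it a vanishing theorem which holds on all subvarieties of $X$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Vector-valued modular forms of small weight carry information on the geometry of a modular variety,
because maps and subvarieties give rise to tensors, and tensors are modular forms.
For orthogonal groups of signature $(2,n)$, the theory of such forms was built by Ma \cite{Ma},
who proved two vanishing theorems and deduced that the modular variety has
no holomorphic tensor of degree $0<k<n/2-1$ and no holomorphic form of degree $0<k<n/2$.

These results leave open the most basic questions about maps.
Does the modular variety have a morphism onto $\proj^1$?
Does it dominate a surface of general type with $p_g=0$?
Which of its subvarieties can be contracted?
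For compact quotients of the other irreducible domains of rank $\geq 2$ such questions are easy,
because the Picard number is $1$.
In the orthogonal case the Heegner divisors make the Picard number arbitrarily large,
and interesting maps do exist.
The purpose of this paper is to show that, whatever the arithmetic group, they are severely restricted.

Let $V$ be a real quadratic space of signature $(2,n)$ with $n\geq 3$, and $\D$ be its Hermitian symmetric domain.
Let $\G<{\rm O}^{+}(V)$ be a discrete subgroup of finite covolume.
It is arithmetic by Margulis' theorem, and $X=\G\backslash\D$ is a quasi-projective variety of dimension $n$ (\cite{BB}).
The main examples are the finite-index subgroups of ${\rm O}^{+}(L)$ for integral lattices $L$, but $X$ may also be compact.
We denote by $\LL$ the Hodge line bundle and by $\E=\LL^{\perp}/\LL$ the second Hodge bundle.

\subsection*{Morphisms (\S\ref{sec: morphism})}

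Our first result needs no properness, and no condition at the cusps.

\begin{theorem}\label{thm: morphism}
Let $f\colon X\to Y$ be a non-constant morphism to an algebraic variety.

(1) We have $\dim f(X)\geq n/2-3$.

(2) Let $Z$ be an irreducible component of an arbitrary fiber of $f$.
If $\dim Z>(4n+2)/5$, or if $Z$ is a divisor and $n\geq 6$, then $Z$ is totally geodesic.
\end{theorem}

In particular, $X$ has no non-constant morphism to a curve when $n\geq 6$.
This is false for $n=3$ (Example \ref{ex: theta}).
For the moduli space of quasi-polarized $K3$ surfaces of any degree, the theorem says that
every morphism to a variety of dimension $\leq 6$ is constant,
and that fiber components of codimension $\leq 3$ are Noether--Lefschetz loci.
Such fibers occur: in degree $2$, the morphism to the GIT quotient of plane sextics contracts the unigonal divisor (\cite{Sh}, \cite{Lo}).
For ball quotients, restrictions on holomorphic \textit{submersions} were obtained by Koziarz and Mok \cite{KM}.

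\subsection*{Rational maps (\S\ref{sec: rational})}

Every variety has rational maps onto projective spaces, so for rational maps one can only restrict the target.
We obtain a theorem of L\"uroth type, which applies also when $X$ is of general type.

\begin{theorem}\label{thm: rational}
If $X\dashrightarrow Y$ is a dominant rational map to a smooth projective variety of dimension $<n/2$,
then $Y$ is rationally connected.
In particular, when $n\geq 5$, every subfield of the field of modular functions
which has transcendence degree $\leq 2$ over $\C$ is purely transcendental.
\end{theorem}

For $n=3$ the bound is optimal (Example \ref{ex: theta}).
We do not know whether the bounds in Theorems \ref{thm: morphism} and \ref{thm: rational} are optimal for large $n$.

\subsection*{Gap theorem (\S\ref{sec: gap})}

Assume that $\G$ is neat.
Let $Z$ be a normal variety of dimension $d\geq 3$ with a finite morphism $\varphi\colon Z\to X$.
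The quadratic form on $\E$ induces an $\LL^{-2}$-valued quadratic form on the tangent bundle of $Z$, the Yukawa coupling.
We call $Z$ \textit{non-null} if this form is not identically zero.
This is automatic when $d>n/2$.
For non-null $Z$, the class $K_Z-d\LL$ is $\Q$-effective (Lemma \ref{lem: rank}).
This is the Arakelov inequality, and it is an equality when $\varphi$ is a totally geodesic immersion.

Since the Baily--Borel boundary has dimension $\leq 1$, a general complete intersection curve $C\subset Z$
cut out by modular forms of large weight is complete and avoids the singular locus.
We put $\mu(Z)=(K_Z\cdot C)/(\LL\cdot C)$, so that $\mu(Z)\geq d$.

\begin{theorem}\label{thm: gap}
Let $Z$ be non-null of dimension $d\geq 3$. Assume that $\varphi(Z)$ is not totally geodesic.

(1) The class $k\LL-K_Z$ is not $\Q$-effective for any rational number $k<(5d-2)/4$.
When $d=n-1$, the same holds for $k<(4d-1)/3$.

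(2) If $\varphi$ is an immersion outside a subset of codimension $\geq 2$, for example if $Z$ is a normal subvariety of $X$, then
\begin{equation*}
\mu(Z)\: \geq \: d+\frac{d-2}{4d}.
\end{equation*}
\end{theorem}

The constants depend neither on $\G$ nor on $n$.
The gap in (1) has the correct order of magnitude:
the coefficient $5/4$ cannot be raised beyond $3/2$ (Example \ref{ex: singular weight}).

Totally geodesic subvarieties have been characterized by \textit{equalities} of Arakelov type
in \cite{VZ}, \cite{MVZ}, \cite{CGT}, and in the orthogonal case by relative proportionality in \cite{MSVZ}.
The idea that a gap surrounds them is due to Eyssidieux and Mok (see \cite{EM}),
who consider compact submanifolds whose second fundamental form is small at every point.
The result closest to ours is Mok's theorem \cite{Mo} that a compact submanifold
is totally geodesic if its Yukawa coupling is nondegenerate at every point.
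The locus of degeneracy is a divisor of class $2(K_Z-d\LL)$.
Thus Theorem \ref{thm: gap} allows this divisor to have weight up to about $d/2$,
and allows $Z$ to be singular and non-compact.
This width is what Theorem \ref{thm: morphism} requires, since a general fiber has $K_Z=n\LL$.

\subsection*{Vanishing theorem (\S\ref{sec: vanishing})}

All these results rest on a vanishing theorem for modular forms which are defined only on a subvariety of $X$
(Theorem \ref{thm: vanish}).
For varieties of dimension $n$ it takes the following form.
We use the automorphic vector bundles $\E_{\lambda,k}=\E_{\lambda}\otimes\LL^{k}$ and the corank of a partition $\lambda$ as in \cite{Ma}.

\begin{theorem}\label{thm: cover}
Let $\G$ be neat and $Z\to X$ be a finite surjective morphism from a normal variety.
Let $U\subset Z$ be a smooth open set whose complement has codimension $\geq 2$,
and $M$ be a line bundle on $U$ with a singular metric of semipositive curvature.
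If $\lambda\ne 1,\det$ and $k<n+\lambda_1-{\rm corank}(\lambda)-1$, then
$H^0(U,\E_{\lambda,k}\otimes M^{-1})=0$.
\end{theorem}

The bound is the one obtained in \cite{Ma} Theorem 11.1 for square integrable forms on $X$,
from the classification of unitary highest weight modules and following Weissauer \cite{We}.
Representation theory is not available on a branched cover or a subvariety.
We replace it by Siu's $\partial\bar\partial$-Bochner formula \cite{Siu},
together with a Koecher principle for subvarieties.

The link with geometry is made in \S\ref{sec: sff}.
The trace-free part of the second fundamental form of $Z$ is a holomorphic tensor, and its weight is far inside the vanishing range.
It has poles where the Yukawa coupling degenerates.
When these poles can be removed by a modular form of small weight, the tensor vanishes and $Z$ is totally geodesic.

\subsection*{Notations}

Varieties are irreducible and defined over $\C$.
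An \textit{immersion} is a morphism with injective differential.
A \textit{big open set} of a normal variety is a smooth Zariski open set whose complement has codimension $\geq 2$.
A divisor class is \textit{$\Q$-effective} if a positive multiple has a nonzero section over the smooth locus.
We omit $\varphi^{\ast}$ from pullbacks.
The letter $C$ in an estimate is a positive constant which may vary.

Each of the above theorems can be proved after replacing $\G$ by a subgroup of finite index.
In the proofs we therefore assume that $\G$ is neat and contained in ${\rm SO}^{+}(V)$.

\section{The Hodge bundles}\label{sec: Hodge}

In this section we compute the curvature of the Hodge bundles (\S\ref{ssec: curvature})
and bound the growth of modular forms on subvarieties (\S\ref{ssec: Koecher}).

\subsection{Curvature}\label{ssec: curvature}

We refer to \cite{Ma} \S 2 and \S 10 for the following.
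The flat bundle $\V=V_{\C}\otimes\mathcal{O}_{\D}$ has the Hodge filtration $\LL\subset\LL^{\perp}\subset\V$.
Its Hodge metric induces the Petersson metrics on $\LL$ and $\E$. We have
\begin{equation*}
T_X\simeq\E\otimes\LL^{-1},\qquad \det\E\simeq\mathcal{O}_X,\qquad K_X\simeq\LL^{n}.
\end{equation*}
Let $q$ be the $(-1)$-scaling of the natural quadratic form on $\E$.
Each fiber of $\E$ has a basis $e_1,\dots,e_n$ which is orthonormal both for $q$ and for the Petersson metric $\langle\:,\:\rangle$.
In particular $|q(x,y)|\leq\|x\|\,\|y\|$.
We write $\iota_x$ for the contraction with $q(x,\cdot)$ on the exterior algebra of $\E$.
The curvature form $\omega=i\Theta(\LL)$ is the K\"ahler form of the induced metric on $T_X$.

By a \textit{homogeneous bundle} we mean an ${\rm SO}^{+}(V)$-equivariant holomorphic vector bundle on $\D$
with an invariant Hermitian metric, or its descent to $X$.
The \textit{Nakano form} of a homogeneous bundle $\W$ with curvature $\Theta$ is the Hermitian form on $T_X\otimes\W$ given by
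\begin{equation*}
N\Bigl(\sum_j t_j\otimes\xi_j\Bigr)=\sum_{j,k}\langle\Theta(t_j,\bar t_k)\xi_j,\xi_k\rangle .
\end{equation*}
For a tensor product of bundles it is the sum of the contributions of the factors.
A factor $\LL^{k}$ contributes $k$ times the square norm.
In pointwise calculations we identify $T_X$ with $\E$ by a unit vector of $\LL$.

Let $W_{\rho}$ be the irreducible representation of ${\rm SO}(n)$ with highest weight $\rho$,
and $\W_{\rho}$ be the bundle obtained from $\E$ by this representation.
The Casimir eigenvalue on $W_\rho$ is $c(\rho)=\sum_i\rho_i(\rho_i+n-2i)$.

\begin{lemma}\label{lem: Nakano}
(1) For $\beta=\sum_j t_j\otimes\xi_j\in\E\otimes\wedge^{r}\E$ we have
\begin{equation*}
N(\beta)=\Bigl\|\sum_j t_j\wedge\xi_j\Bigr\|^2+\Bigl\|\sum_j\iota_{t_j}\xi_j\Bigr\|^2-\|\beta\|^2 .
\end{equation*}

(2) On a summand $\W_{\rho}$ of $\E\otimes\W_{\rho'}$, the Nakano form of $\W_{\rho'}$ is
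$-\frac12(c(\rho)-c(\rho')-n+1)$ times the square norm.
\end{lemma}

\begin{proof}
Griffiths' formula for the curvature of Hodge bundles \cite{Gr} reads
\begin{equation*}
\langle\Theta(t,\bar t)x,x\rangle=|q(t,x)|^2-|\langle x,t\rangle|^2,\qquad x\in\E.
\end{equation*}
Hence $\Theta(e_b,\bar e_a)$ is the element $L_{ab}\colon x\mapsto q(e_b,x)e_a-q(e_a,x)e_b$ of $\mathfrak{so}(n)$.
For any bundle constructed from $\E$ we thus have
\begin{equation}\label{eqn: Nakano}
N\Bigl(\sum_b e_b\otimes\xi_b\Bigr)=\sum_{a,b}\langle L_{ab}\xi_b,\xi_a\rangle .
\end{equation}
Let $\varepsilon_a$ be the exterior product with $e_a$. Its adjoint is $\iota_a=\iota_{e_a}$.
On $\wedge^r\E$ we have
$L_{ab}=\varepsilon_a\iota_b-\varepsilon_b\iota_a=\varepsilon_a\iota_b+\iota_a\varepsilon_b-\delta_{ab}$, which gives (1).
The Hermitian form \eqref{eqn: Nakano} is that of the operator $\sum_{a<b}L_{ab}\otimes L_{ab}$.
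The Casimir element is $-\sum_{a<b}L_{ab}^2$, and it acts on $\E$ by $n-1$. This gives (2).
\end{proof}

\subsection{Koecher principle on subvarieties}\label{ssec: Koecher}

Let $X^{\ast}$ be the Baily--Borel compactification of $X$.
Its boundary has dimension $\leq 1$, and $\LL$ extends to an ample $\Q$-line bundle on it.
We fix modular forms $F_0,\dots,F_s$ of the same weight $m_0$ without common zero on $X^{\ast}$, and put
$h=1+\sum_i\|F_i\|^2$.
We say that a nonnegative function on a variety over $X$ is \textit{moderate} if it is bounded by $Ch^{j}$ for some $C$ and $j$.
Products and positive powers of moderate functions are moderate.

The norm of a scalar-valued cusp form $\psi$ is bounded and tends to $0$ at the boundary.
(When $X$ is compact, all modular forms count as cusp forms.)
Since the product of $\psi$ with any monomial in the $F_i$ is again a cusp form,
\begin{equation}\label{eqn: decay}
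\|\psi\|^{\epsilon}h^{j}\ \text{ is bounded for all }\epsilon>0\text{ and }j\geq 0.
\end{equation}

For a finite morphism $\varphi\colon Z\to X$ from a normal variety, we denote by $Z^{\ast}$
the normalization in $\C(Z)$ of the closure of $\varphi(Z)$ in $X^{\ast}$.
This is a normal projective variety containing $Z$, with $\dim(Z^{\ast}-Z)\leq 1$.

\begin{lemma}\label{lem: Koecher}
Assume $\dim Z\geq 3$ and let $U\subset Z$ be a big open set.
Let $\W$ be a homogeneous bundle and $M$ be a line bundle on $U$ with a singular metric of semipositive curvature.
Then every holomorphic section $s$ of $\W\otimes M^{-1}$ over $U$ has moderate norm.
\end{lemma}

\begin{proof}
By homogeneity, the curvature of $\W$ is bounded by a multiple of $\omega$.
So $\ddb\log\|s\|^2\geq-jm_0\,\omega$ for some $j>0$.
Then $\log\|s\|^2-j\log\|F_i\|^2$ is plurisubharmonic on $U\cap\{F_i\ne0\}$.
The complement of $U$ in the normal space $Z^{\ast}$ has codimension $\geq 2$.
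By the extension theorem of Grauert and Remmert \cite{GR},
this function is bounded above near every point of $Z^{\ast}\cap\{F_i\neq 0\}$.
Since $Z^{\ast}$ is compact, we obtain $\|s\|^2\leq Ch^{j}$.
\end{proof}

\section{Vanishing theorem}\label{sec: vanishing}

In this section we prove the general vanishing theorem and deduce Theorem \ref{thm: cover}.

\subsection{Modular forms on subvarieties}

Let $U$ be a smooth variety of dimension $d\geq 1$ with an immersion $U\to X$, not assumed to be proper.
We give $U$ the induced metric. For a homogeneous bundle $\W$ we have the isometric embedding
\begin{equation}\label{eqn: embed}
\Omega_U^{d-1}\otimes\W\: \simeq \: K_U\otimes T_U\otimes\W\: \subset \: K_U\otimes T_X\otimes\W .
\end{equation}
Using a unit vector of $K_U$, we regard the Nakano form $N$ as a Hermitian form on $\Omega_U^{d-1}\otimes\W$.

\begin{theorem}\label{thm: vanish}
Let $\alpha$ be a holomorphic section of $\Omega_U^{d-1}\otimes\W$.
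Let $u\not\equiv-\infty$ be a quasi-plurisubharmonic function on $U$ with $\ddb u\geq-w\omega$, where $w\in\R$.
Assume that
\begin{enumerate}
\item $N(\alpha)\leq-c\|\alpha\|^2$ on $U$ for a constant $c>w$, and
\item $e^{u}\|\alpha\|^2$ is moderate.
\end{enumerate}
Then $\alpha=0$.
\end{theorem}

\begin{proof}
We are free to shrink $U$.
Since $\LL$ is ample on $X^{\ast}$, we may assume that there is a cusp form $\psi$, of weight $m>0$ say,
such that $U$ is a finite \'etale cover of a smooth closed subvariety of $X\cap\{\psi\ne0\}$.
Put $v=\log\|\psi\|^2$.
This is a smooth function on $U$ with $\ddb v=-m\omega$, and the sets $\{v\geq-R\}$ are compact.
We replace $u$ by $u+2\epsilon v$ and $w$ by $w+2\epsilon m$, where $\epsilon>0$ is so small that $c>w$ still holds.
By \eqref{eqn: decay} we then have
\begin{equation}\label{eqn: small}
e^{u}\|\alpha\|^2\leq Ce^{\epsilon v}.
\end{equation}

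Consider the semipositive $(d-1,d-1)$-form
\begin{equation*}
\Xi=i^{(d-1)^2}e^{u}\{\alpha,\alpha\},
\end{equation*}
where $\{\:,\:\}$ combines the exterior product with the metric on $\W$.
We claim that, in the sense of currents,
\begin{equation}\label{eqn: Bochner}
\ddb\,\Xi\: \geq \: (c-w)\,\Xi\wedge\omega .
\end{equation}
This is a local statement, so by regularization we may assume that $u$ is smooth.
Take coordinates $z_1,\dots,z_d$, put $dz=dz_1\wedge\dots\wedge dz_d$,
and write $\alpha=dz\otimes\sum_j\partial_j\otimes\alpha_j$ according to \eqref{eqn: embed}.
Let $D$ be the Chern connection for $e^{u}$ times the metric on $\W$.
The coefficient of $i^{d^2}dz\wedge d\bar z$ in $\ddb\,\Xi$ is
\begin{align*}
\sum_{j,k}\partial_j\bar\partial_k\bigl(e^{u}\langle\alpha_j,\alpha_k\rangle\bigr)
= \; & e^{u}\Bigl\|\sum_jD_j\alpha_j\Bigr\|^2-e^{u}N\Bigl(\sum_j\partial_j\otimes\alpha_j\Bigr)\\
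& +e^{u}\sum_{j,k}(\partial_j\bar\partial_ku)\langle\alpha_j,\alpha_k\rangle .
\end{align*}
This is at least $(c-w)e^{u}\|\sum_j\partial_j\otimes\alpha_j\|^2$,
which is the coefficient in $(c-w)\Xi\wedge\omega$. This proves \eqref{eqn: Bochner}.

Next we construct cut-off functions.
Choose a smooth convex function $g$ on $\R$ with $g(t)=0$ for $t\leq-1$ and $g(t)=t$ for $t\geq1$. We put
\begin{equation*}
\chi_R=g(v+R+1)-g(v+R),\qquad S_R=\ddb\, g(v+R)+m\omega .
\end{equation*}
The functions $\chi_R\geq0$ have compact support and increase to $1$ as $R\to\infty$. The form
\begin{equation*}
S_R=g''(v+R)\,i\partial v\wedge\bar\partial v+m\,(1-g'(v+R))\,\omega
\end{equation*}
is semipositive and vanishes where $v\geq1-R$.
Since $g(v+R)$ has compact support, Stokes' theorem gives $\int_US_R\wedge\omega^{d-1}=m\int_U\omega^d$.
This volume is finite, because $U$ is algebraic and $\omega$ has Poincar\'e growth (\cite{Mu}).
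Finally, $\ddb\chi_R=S_{R+1}-S_R\leq S_{R+1}$.
From \eqref{eqn: Bochner} and \eqref{eqn: small} we obtain
\begin{equation*}
(c-w)\int_U\chi_R\,\Xi\wedge\omega\: \leq \int_U\ddb\chi_R\wedge\Xi\: \leq \int_US_{R+1}\wedge\Xi
\: \leq \: Ce^{-\epsilon R}\int_U\omega^d .
\end{equation*}
Letting $R\to\infty$, we find that $\Xi=0$ almost everywhere. Hence $\alpha=0$.
\end{proof}

When $\W$ is a power of $\LL$, this is a variant of the Bogomolov--Sommese vanishing theorem.
For general $\W$ the Nakano form is indefinite, and we only require negativity on the values of $\alpha$.

\subsection{Proof of Theorem \ref{thm: cover}}

By \cite{Ma} Proposition 3.12 and \S 3.6, the bundle $\E_{\lambda}$ is either $\W_{\rho}$ with $\rho=\bar\lambda$,
or the sum of $\W_{\rho}$ and its image under the outer automorphism of ${\rm SO}(n)$.
The two summands are treated alike, so we consider $\W_{\rho}$.
We have $\rho_1=\lambda_1>0$, and $r={\rm corank}(\lambda)$ is the largest index with $\rho_r=\rho_1$.

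Let $\rho'$ be the highest weight obtained from $\rho$ by subtracting $1$ from $\rho_r$.
Then $\W_{\rho}$ is a summand of $\E\otimes\W_{\rho'}$ by the Pieri rule, and $c(\rho)-c(\rho')=2\lambda_1-2r+n-1$.
Since $\Omega_X^{n-1}\simeq\E\otimes\LL^{n-1}$, we have an embedding
\begin{equation*}
\W_{\rho}\otimes\LL^{k}\: \subset \: \Omega_X^{n-1}\otimes(\W_{\rho'}\otimes\LL^{k-n+1}).
\end{equation*}
By Lemma \ref{lem: Nakano} (2), the Nakano form on its image is $-c$ times the square norm, where
$c=n+\lambda_1-r-1-k>0$.

Let $s$ be a section of $\W_{\rho}\otimes\LL^k\otimes M^{-1}$ over $U$. Its norm is moderate by Lemma \ref{lem: Koecher}.
Now shrink $U$ so that it is \'etale over $X$ and $M$ has a frame $e$.
Write $s=\alpha\otimes e^{-1}$ and $u=-\log\|e\|^2$.
Then $u$ is plurisubharmonic and $e^u\|\alpha\|^2=\|s\|^2$.
Theorem \ref{thm: vanish} with $w=0$ shows that $s=0$. \qed

\section{The second fundamental form}\label{sec: sff}

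Let $\varphi\colon Z\to X$ be a finite morphism from a normal variety of dimension $d$.
In this section we give a criterion for $\varphi(Z)$ to be totally geodesic (Proposition \ref{prop: criterion}).
On the open set where $Z$ is smooth and $\varphi$ is an immersion, we define a sub vector bundle $\Sc\subset\E$ by
\begin{equation*}
T_Z=\Sc\otimes\LL^{-1}.
\end{equation*}
The Yukawa coupling is the restriction of $q$ to $\Sc$.

\subsection{Rank of the Yukawa coupling}

\begin{lemma}\label{lem: rank}
If $Z$ is non-null, then $q|_{\Sc}$ is nondegenerate at a general point, and $K_Z-d\LL$ is $\Q$-effective.
\end{lemma}

\begin{proof}
Suppose that the generic rank $r$ satisfies $0<r<d$.
At a general point of $Z$, choose an $(r+1)$-dimensional space of tangent vectors on which $q$ has rank $r$,
and a smooth locally closed subvariety $U$ with this tangent space.
After shrinking $U$, the form $q$ has constant rank $r$ on $T_U$.
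The induced $\LL^{-2r}$-valued quadratic form on $\wedge^rT_U$ has rank $1$ and bounded norm.
After passing to an \'etale cover of $U$, it is the square of a nonzero bounded section of $\Omega_U^{r}\otimes\LL^{-r}$.
This contradicts Theorem \ref{thm: vanish} with $u=0$, $w=0$ and $c=r$.

Thus $r=d$, and the discriminant of $q$ is a nonzero section of $K_Z^{2}\otimes\LL^{-2d}$ over the smooth locus.
\end{proof}

In the rest of this section $Z$ is non-null and $d\geq 2$.
We denote by $Z^{\circ}$ the dense open set where $Z$ is smooth, $\varphi$ is an immersion and $q|_{\Sc}$ is nondegenerate.
There we have the holomorphic decomposition $\E=\Sc\oplus\Sc^{\perp}$ with respect to $q$.

\subsection{The trace-free part}

Let $\hat{\Sc}\subset\LL^{\perp}$ be the inverse image of $\Sc$.
Take local coordinates on $Z^{\circ}$ and a local frame $\ell$ of $\LL$, viewed as a $V_{\C}$-valued function.
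Then $\hat{\Sc}$ is spanned by $\ell,\partial_1\ell,\dots,\partial_d\ell$.
The second derivatives $\partial_i\partial_j\ell$ modulo $\hat{\Sc}$ define the projective second fundamental form
\begin{equation*}
\II\: \in \: {\rm Sym}^2T_Z^{\vee}\otimes{\rm Hom}(\LL,\V/\hat{\Sc})
\: = \: {\rm Sym}^2\Sc^{\vee}\otimes(\V/\hat{\Sc})\otimes\LL .
\end{equation*}
It is holomorphic wherever $Z$ is smooth and $\varphi$ is an immersion.
Differentiating $(\partial_i\ell,\ell)=0$, we get
\begin{equation}\label{eqn: II and q}
(\partial_i\partial_j\ell,\ell)=q(\partial_i\ell,\partial_j\ell)=:q_{ij}.
\end{equation}
So the image of $\II$ under $\V/\hat{\Sc}\to\V/\LL^{\perp}$ is $q|_{\Sc}$.
Therefore the trace-free part of $\II$ with respect to $q|_{\Sc}$ takes values in $\LL^{\perp}/\hat{\Sc}=\E/\Sc$.
Raising one index by $(q|_{\Sc})^{-1}$, and then identifying $\E/\Sc$ with $\Sc^{\perp}$,
we obtain from it holomorphic sections
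\begin{equation*}
A'\in\End(\Sc)\otimes(\E/\Sc)\otimes\LL,\qquad A\in\End(\Sc)\otimes\Sc^{\perp}\otimes\LL
\end{equation*}
over $Z^{\circ}$. Their components in $\End(\Sc)$ are trace-free and self-adjoint for $q$.

Let $\delta\in(0,1]$ be the absolute value of the determinant of $q|_{\Sc}$ in a unitary basis of $\Sc$.
By Cramer's rule, $(q|_{\Sc})^{-1}$ has norm $\leq C\delta^{-1}$, and hence so do the two projections of $\E=\Sc\oplus\Sc^{\perp}$.
It follows that
\begin{equation}\label{eqn: A estimate}
\|A'\|\leq C\delta^{-1}\|\II\|,\qquad\|A\|\leq C\delta^{-2}\|\II\| .
\end{equation}

\begin{lemma}\label{lem: umbilic}
If $A=0$, then $\varphi(Z)$ is totally geodesic.
\end{lemma}

\begin{proof}
We begin with the classical description of umbilic submanifolds.
By assumption there is a local $V_{\C}$-valued function $\eta$ with $\partial_i\partial_j\ell\equiv q_{ij}\eta$ modulo $\hat{\Sc}$.
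We have $(\eta,\ell)=1$ by \eqref{eqn: II and q}.
So $W=\hat{\Sc}+\C\eta$ has dimension $d+2$ and is not isotropic.
The symmetry of the third derivatives of $\ell$ gives $q_{ij}\partial_k\eta\equiv q_{kj}\partial_i\eta$ modulo $W$.
Contracting with the inverse matrix of $(q_{ij})$, we get $(d-1)\partial_k\eta\in W$.
Hence $W$ is a constant subspace of $V_{\C}$.

Thus a component of the inverse image of $\varphi(Z)$ in $\D$ is contained in $\D\cap\proj W$.
Both have dimension $d$, so it is a component of $\D\cap\proj W$.
By \cite{UY} Theorem 1.2, a subvariety of $X$ whose inverse image has an algebraic component is weakly special, that is, totally geodesic.
\end{proof}

\subsection{The second fundamental form as a modular form}

We have $T_Z\simeq\Omega_Z^{d-1}\otimes K_Z^{-1}$ and $T_Z^{\vee}\simeq\wedge^{d-1}T_Z\otimes K_Z$.
Their tensor product gives a holomorphic isometric embedding
\begin{equation}\label{eqn: End}
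\End(\Sc)=\End(T_Z)\: \hookrightarrow \: \Omega_Z^{d-1}\otimes(\wedge^{d-1}\E\otimes\LL^{1-d}).
\end{equation}
The main point is that the following value does not depend on the position of $\Sc$ in $\E$.

\begin{lemma}\label{lem: negativity}
If $B\in\End(\Sc)$ is trace-free and self-adjoint for $q$, its image under \eqref{eqn: End} satisfies $N(B)=-d\,\|B\|^2$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_d$ be a $q$-orthonormal basis of $\Sc$, not necessarily unitary, and let $\sigma=s_1\wedge\dots\wedge s_d$.
The matrix $(B_{ij})$ of $B$ is symmetric of trace $0$.
Up to a scalar, the element of $\E\otimes\wedge^{d-1}\E$ corresponding to $B$ is $\sum_{i,j}B_{ij}\,s_i\otimes\iota_{s_j}\sigma$. We have
\begin{equation*}
\sum_{i,j}B_{ij}\,s_i\wedge\iota_{s_j}\sigma={\rm tr}(B)\,\sigma=0,\qquad
\sum_{i,j}B_{ij}\,\iota_{s_i}\iota_{s_j}\sigma=0 .
\end{equation*}
By Lemma \ref{lem: Nakano} (1), the factor $\wedge^{d-1}\E$ contributes $-\|B\|^2$.
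The factor $\LL^{1-d}$ contributes $(1-d)\|B\|^2$.
\end{proof}

\begin{proposition}\label{prop: criterion}
Let $u$ be a smooth function on a nonempty Zariski open set of $Z^{\circ}$ such that $\ddb u=-w\omega$ with $w<d-2$.
If $e^{u}\|A\|^2$ is moderate, then $\varphi(Z)$ is totally geodesic.
\end{proposition}

\begin{proof}
By \eqref{eqn: End} and $\Sc^{\perp}\subset\E$, we regard $A$ as a section of $\Omega_Z^{d-1}\otimes\W$ for
\begin{equation*}
\W=(\wedge^{d-1}\E\otimes\LL^{1-d})\otimes\E\otimes\LL .
\end{equation*}
The first factor contributes $-d\|A\|^2$ to $N(A)$ by Lemma \ref{lem: negativity}, and the last one contributes $\|A\|^2$.
For the middle factor we apply Lemma \ref{lem: Nakano} (1) to tensors $\beta\in\Sc\otimes\Sc^{\perp}$.
The contraction of $\beta$ is $0$, and its image in $\wedge^2\E$ has square norm $\leq2\|\beta\|^2$.
So this factor contributes at most $\|A\|^2$.
In total $N(A)\leq-(d-2)\|A\|^2$.
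Theorem \ref{thm: vanish} gives $A=0$, and we conclude by Lemma \ref{lem: umbilic}.
\end{proof}

\section{Gap theorem}\label{sec: gap}

In this section we prove Theorem \ref{thm: gap}. We keep the notation of \S\ref{sec: sff} and assume $d\geq3$.

\subsection{Proof of Theorem \ref{thm: gap} (1)}

The form $\II$ can be unbounded near the singular points, the ramification divisor and the cusps.
The next lemma allows us to control all three by the Koecher principle.

\begin{lemma}\label{lem: gamma}
There exist a homogeneous bundle $\W$ and a homomorphism $\gamma\colon(\det T_Z)^{3}\to\W$,
holomorphic on the whole smooth locus of $Z$, such that
$\|\gamma(\tau^3)\|=\|\tau\|^3\,\|\II\|$ for $\tau\in\det T_Z$ over $Z^{\circ}$.
\end{lemma}

\begin{proof}
For a local section $\tau=g\,\partial_1\wedge\dots\wedge\partial_d$ of $\det T_Z$ and a local frame $\ell$ of $\LL$, we put
\begin{equation*}
\hat\tau=g\;\ell\wedge\partial_1\ell\wedge\dots\wedge\partial_d\ell .
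\end{equation*}
This is a holomorphic function with values in $P=\wedge^{d+1}V_{\C}$.
It does not depend on the coordinates, is linear in $\tau$, and is homogeneous of degree $d+1$ in $\ell$.
The $\wedge^2P$-valued $1$-form $\hat\tau\wedge d\hat\tau$ is multiplied by $g_1^2$ when $\hat\tau$ is multiplied by a function $g_1$.
We contract this $1$-form with $\tau$ and apply $\wedge^{d-1}T_Z\to\wedge^{d-1}T_X$.
The result is of degree $3$ in $\tau$ and $2d+2$ in $\ell$, so it defines a homomorphism
\begin{equation*}
\gamma\colon(\det T_Z)^3\to\W=\wedge^2(\wedge^{d+1}\V)\otimes\wedge^{d-1}T_X\otimes\LL^{-2d-2}.
\end{equation*}

Over $Z^{\circ}$, the vector $\hat\tau$ is a Pl\"ucker vector of $\hat{\Sc}$, with $\|\hat\tau\|=\|\tau\|\,\|\ell\|^{d+1}$.
The differential of the Gauss map $z\mapsto\hat{\Sc}_z$ takes values in ${\rm Hom}(\hat{\Sc}/\LL,\V/\hat{\Sc})$ and is equal to $\II$.
Hence $\|\hat\tau\wedge d\hat\tau\|=\|\hat\tau\|^2\|\II\|$.
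Contraction with $\tau$ multiplies the norm by $\|\tau\|$. This gives the formula.
\end{proof}

Suppose that $k\LL-K_Z$ is $\Q$-effective, with $k$ in the range of the theorem.
We shall show that $\varphi(Z)$ is totally geodesic.
For some $m>0$ with $mk$ integral, there is a nonzero section of $(\det T_Z)^m\otimes\LL^{mk}$ over the smooth locus of $Z$.
We write it as $\tau^m$, where $\tau$ is a multivalued section of $\det T_Z\otimes\LL^k$.
The norms below are single-valued.
We apply Lemma \ref{lem: Koecher} to the image of $\tau^m$ in $(\wedge^dT_X)^{\otimes m}\otimes\LL^{mk}$ and to $\gamma^{\otimes m}(\tau^{3m})$.
This shows that
\begin{equation}\label{eqn: moderate}
\|\tau\|\quad\text{and}\quad\|\tau\|^3\|\II\|\quad\text{are moderate.}
\end{equation}

Let $U\subset Z^{\circ}$ be the open set where $\tau\neq0$.
There $\tau$ is a section of $\det\Sc\otimes\LL^{k-d}$.
Its discriminant $b=q(\tau,\tau)$ is a nowhere vanishing multivalued section of $\LL^{2(k-d)}$. Hence
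\begin{equation*}
\|b\|=\delta\,\|\tau\|^2,\qquad \ddb\log\|b\|^2=-2(k-d)\,\omega .
\end{equation*}
By \eqref{eqn: A estimate} we have $\|b\|^2\|A\|\leq C\|\tau\|^4\|\II\|$, which is moderate by \eqref{eqn: moderate}.
We can thus apply Proposition \ref{prop: criterion} with $e^u=\|b\|^4$ and $w=4(k-d)$.
The condition $w<d-2$ is equivalent to $k<(5d-2)/4$. This proves the first assertion.

When $d=n-1$, we have the isometry $\E/\Sc\simeq(\det\Sc)^{-1}$, and we can use $A'$ in place of $A$.
Shrinking $U$, choose a frame $\sigma$ of $\det\Sc$.
Then $\alpha=A'\otimes\sigma$ is a section of $\End(\Sc)\otimes\LL$, and $N(\alpha)=-(d-1)\|\alpha\|^2$ by Lemma \ref{lem: negativity}.
We put $e^u=\|b\|^2\|\tau/\sigma\|^2$, so that $\ddb u=-3(k-d)\omega$. The function
\begin{equation*}
e^{u/2}\|\alpha\|=\|b\|\,\|\tau\|\,\|A'\|\leq C\|\tau\|^3\|\II\|
\end{equation*}
is moderate. If $3(k-d)<d-1$, that is, $k<(4d-1)/3$, Theorem \ref{thm: vanish} gives $A'=0$.
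Then Lemma \ref{lem: umbilic} applies. \qed

\begin{example}\label{ex: singular weight}
Let $n\equiv2$ mod $8$ with $n\geq 10$, and let $L$ be even unimodular.
There is a nonzero modular form of singular weight $n/2-1$ (\cite{Gri}).
Together with a non-proportional translate under ${\rm SO}^{+}(L_{\Q})$, it spans a pencil on $X$ for a suitable neat $\G$.
Let $Z_0$ be the component of a member through a very general point of $X$, and $Z$ be its normalization.
Then $Z_0$ is not totally geodesic, because there are only countably many totally geodesic divisors.
By adjunction, $k\LL-K_Z$ is $\Q$-effective for $k=n+(n/2-1)=(3d+1)/2$.
\end{example}

\subsection{Proof of Theorem \ref{thm: gap} (2)}

Let $\bar X$ be a smooth projective toroidal compactification of $X$, and $\bar\E$ be the canonical extension of $\E$ (\cite{Mu}).
We take a smooth projective model $\bar Z$ of $Z$ with morphisms to $Z^{\ast}$ and $\bar X$,
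on which $\Sc$ extends to a sub vector bundle $\bar\Sc$ of $\bar\E$.
We put $\Delta=-c_1(\bar\Sc)$.
The following is an instance of the semipositivity of Hodge-theoretic bundles (cf.~\cite{Zu}).

\begin{lemma}\label{lem: nef}
The class $\Delta$ is nef.
\end{lemma}

\begin{proof}
For $t\in\Sc$ and $\sigma\in\det\Sc\subset\wedge^d\E$, we have $t\wedge\sigma=0$ and $\|\iota_t\sigma\|\leq\|t\|\,\|\sigma\|$.
So $N(t\otimes\sigma)\leq0$ by Lemma \ref{lem: Nakano} (1).
Curvature decreases in sub vector bundles.
Therefore, if $\sigma$ is a local frame of $\det\bar\Sc$, the function $\log\|\sigma\|$ is plurisubharmonic
on the part of $\bar Z$ lying over $X$.

Let $x$ be a local equation of the boundary of $\bar X$.
The metrics on $\bar\E$ and its dual have logarithmic growth (\cite{Mu} Theorem 3.1).
Hence $|\log\|\sigma\||\leq C\log(-\log|x|)$ near the boundary.
For every $\epsilon>0$, the function $\log\|\sigma\|+\epsilon\log|x|$ is then bounded above, and so extends plurisubharmonically.
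Letting $\epsilon\to0$, we see that $\Delta$ is represented by a closed positive current.
Its Lelong numbers vanish, because $\log\|\sigma\|\geq\epsilon\log|x|-C_{\epsilon}$ for every $\epsilon>0$.
Such a class is nef by \cite{De} Corollary 6.4.
\end{proof}

We pull back $\LL$ from $Z^{\ast}$ to a nef and big class on $\bar Z$.
By assumption, there is a big open set of $Z$ over which $\varphi$ is an immersion and $\bar Z\to Z^{\ast}$ is an isomorphism.
On this open set we have $\Delta=K_Z-d\LL$. Hence
\begin{equation*}
(\Delta\cdot\LL^{d-1})=(\mu(Z)-d)\,(\LL^d).
\end{equation*}
Siu's criterion (\cite{La} Theorem 2.2.15) says that a difference $D_1-D_2$ of nef $\Q$-divisors is big if $(D_1^d)>d\,(D_1^{d-1}\cdot D_2)$.
So $t\LL-\Delta$ is big for every rational number $t>d(\mu(Z)-d)$.
Then $(d+t)\LL-K_Z$ is $\Q$-effective on $Z$, and the assertion (1) gives $t\geq(d-2)/4$.
Therefore $d(\mu(Z)-d)\geq(d-2)/4$. \qed

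\section{Morphisms}\label{sec: morphism}

In this section we prove Theorem \ref{thm: morphism}.
The assertion (2) follows from the gap theorem and subadjunction (\S\ref{ssec: fibers}).
For (1) we use in addition that a general fiber has trivial normal bundle (\S\ref{ssec: general fibers}).

\subsection{Arbitrary fibers}\label{ssec: fibers}

Let $Z_0$ be an irreducible component of $f^{-1}(y)$, and $Z$ be its normalization.

\begin{lemma}\label{lem: subadjunction}
The class $(n+\epsilon)\LL-K_Z$ is $\Q$-effective for every rational number $\epsilon>0$.
\end{lemma}

\begin{proof}
Let $Y_0$ be an affine neighborhood of $y$, with projective closure $\bar Y$.
Take a smooth projective compactification $X'$ of $f^{-1}(Y_0)$ on which $f$ extends to a morphism $f'\colon X'\to\bar Y$.
The closure $Z_0'$ of $Z_0$ is a component of $f'^{-1}(y)$.
Let $H$ be the pullback of the sum of $n+1$ general hyperplane sections of $\bar Y$ through $y$,
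and $c$ be the log canonical threshold of $H$ at the generic point of $Z_0'$.
Since $H$ has multiplicity $\geq n+1$ along $Z_0'$, we have $c<1$.
By Bertini's theorem, $H$ is a reduced normal crossing divisor outside $f'^{-1}(y)$, so the pair $(X',cH)$ is klt there.
It follows that $Z_0'$ is a log canonical center of $(X',cH)$.

Let $Z'$ be the normalization of $Z_0'$.
We use Kawamata's subadjunction in the form of \cite{FH} Theorem 1.2,
which requires the pair to be log canonical only at the generic point of the center. It gives
\begin{equation*}
(K_{X'}+cH)|_{Z'}\: \sim_{\Q} \: K_{Z'}+B+M,
\end{equation*}
where $B$ is effective and $M$ is the direct image of a nef $\Q$-divisor $M''$ on a smooth projective model $Z''\to Z'$.
The line bundle $\mathcal{O}(H)$ is trivial on $Z'$.
We may assume that $Z''$ maps to $Z^{\ast}$. Then $M''+\epsilon\LL$ is big, hence $\Q$-effective.
We take the direct image, restrict it to $Z\subset Z'$, and use $K_X=n\LL$. This proves the lemma.
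\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: morphism} (2)]
Let $d=\dim Z$. In both cases we have $d\geq3$ and $d>n/2$, so $Z$ is non-null.
The condition $d>(4n+2)/5$ means $n<(5d-2)/4$.
When $d=n-1$, the condition $n\geq6$ means $n<(4d-1)/3$.
So the assertion follows from Lemma \ref{lem: subadjunction} and Theorem \ref{thm: gap} (1).
\end{proof}

\subsection{General fibers}\label{ssec: general fibers}

We prove Theorem \ref{thm: morphism} (1).
We may assume that $f$ is dominant. Let $p=\dim Y\geq 1$, and suppose to the contrary that
\begin{equation}\label{eqn: assumption}
n\geq2p+7 .
\end{equation}
Let $Z$ be a component of the fiber over a general point $y$.
This is a smooth closed subvariety of $X$ of dimension $d=n-p>n/2$, hence non-null.
The differentials of local coordinates at $y$ give a frame $\nu_1,\dots,\nu_p$ of the conormal bundle
$\Sc^{\perp}\otimes\LL\subset\E\otimes\LL=\Omega_X^1$ over $Z$. We put
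\begin{equation*}
a_{ij}=q(\nu_i,\nu_j)\: \in \: H^0(Z,\LL^2).
\end{equation*}
The open set $Z^{\circ}$ is defined by $\det(a_{ij})\neq0$, and it is nonempty by Lemma \ref{lem: rank}.

\begin{step}\label{step1}
$Z$ is not totally geodesic, and $p\geq2$.
\end{step}

\begin{proof}
If $Z$ were totally geodesic, then $\Sc$ would be parallel.
Since $q$ is parallel too, we would have $Z^{\circ}=Z$, and $\det(a_{ij})$ would trivialize $\LL^{2p}$ over $Z$.
This is impossible because $Z$ contains complete curves.
The assertion (2) of the theorem now excludes $p=1$.
\end{proof}

A priori the poles of $A$ lie on the divisor of $\det(a_{ij})$, whose weight $2p$ is too large for Proposition \ref{prop: criterion}.
We first show that this determinant is a $p$-th power.

\begin{step}\label{step2}
The space $H^0(Z,\LL^2)$ has dimension $1$.
\end{step}

\begin{proof}
Let $a,a'\in H^0(Z,\LL^2)$.
Their Rankin--Cohen bracket $\beta=a\,da'-a'\,da$ is a section of $\Omega_Z^1\otimes\LL^4$.
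Since $K_Z\simeq\LL^n$, we have a frame $\tau$ of $\det T_Z\otimes\LL^n$.
The contraction of $\beta$ with $\tau$ is a section of
$\wedge^{d-1}T_Z\otimes\LL^{n+4}\subset\wedge^{d-1}T_X\otimes\LL^{n+4}$,
so its norm is moderate by Lemma \ref{lem: Koecher}.
The form $q$ defines a homomorphism $\wedge^{d-1}T_Z\to\Omega_Z^{d-1}\otimes\LL^{2-2d}$
which has bounded norm and is injective over $Z^{\circ}$.
Applying it, we obtain a section of
\begin{equation*}
\Omega_Z^{d-1}\otimes\LL^{n+6-2d}=\Omega_Z^{d-1}\otimes\LL^{2p+6-n}
\end{equation*}
with moderate norm.
The exponent is negative by \eqref{eqn: assumption}, so this section vanishes by Theorem \ref{thm: vanish}.
Hence $\beta=0$, which means that $a$ and $a'$ are proportional.
The space is nonzero because it contains the $a_{ij}$.
\end{proof}

\begin{step}\label{step3}
$Z$ is totally geodesic.
\end{step}

\begin{proof}
Let $a$ be a generator of $H^0(Z,\LL^2)$.
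By Step \ref{step2}, the matrix $(a_{ij})$ is $a$ times a constant invertible matrix. Let $(a^{ij})$ be the inverse of $(a_{ij})$.
The projection $\pi\colon\E\to\Sc^{\perp}$ along $\Sc$ is given by
\begin{equation*}
\pi(x)=\sum_{i,j}a^{ij}q(x,\nu_i)\,\nu_j .
\end{equation*}
Hence $a\pi$ is holomorphic on $Z$.
The identification $\E/\Sc\to\Sc^{\perp}$ is induced by $\pi$,
and the map $(q|_{\Sc})^{-1}\colon\Sc^{\vee}=\E/\Sc^{\perp}\to\Sc$ is induced by $1-\pi$.
So both become holomorphic on $Z$ after multiplication by $a$.

Let $A^{\sharp}$ be the section of $\Sc\otimes\Sc\otimes\Sc^{\perp}\otimes\LL$ obtained by raising the remaining index of $A$.
Each of its two terms is obtained from $\II$ by using $(q|_{\Sc})^{-1}$ twice, and then $\pi$ is applied to their difference.
Since $\II$ is holomorphic on $Z$, we see that $a^3A^{\sharp}$ extends to a holomorphic section of $\E^{\otimes3}\otimes\LL^{7}$ over $Z$.
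Its norm is moderate by Lemma \ref{lem: Koecher}.
Lowering an index does not increase the norm, so $\|a\|^3\|A\|$ is moderate.

We apply Proposition \ref{prop: criterion} with $e^u=\|a\|^6$ and $w=6$.
This is possible because $d\geq p+7\geq9$ by \eqref{eqn: assumption} and Step \ref{step1}.
\end{proof}

Step \ref{step3} contradicts Step \ref{step1}. The proof of Theorem \ref{thm: morphism} is complete. \qed

\section{Rational maps}\label{sec: rational}

In this section we deduce Theorem \ref{thm: rational} from Theorem \ref{thm: cover}, and give the example in dimension $3$.

\begin{proof}[Proof of Theorem \ref{thm: rational}]
Suppose that $Y$ is not rationally connected.
The base of its maximal rationally connected fibration has positive dimension and is not uniruled (\cite{GHS}).
Replacing $Y$ by a smooth projective model of this base, we may assume that $K_Y$ is pseudo-effective (\cite{BDPP})
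and that $p=\dim Y$ satisfies $0<p<n/2$.
Then $K_Y$ has a singular metric of semipositive curvature.

The map $f\colon X\dashrightarrow Y$ is a dominant morphism on a big open set $U$ of $X$.
So $M=f^{\ast}K_Y$ has such a metric too.
The differential of $f$ gives a nonzero section of
\begin{equation*}
\Omega_U^p\otimes M^{-1}\simeq\wedge^p\E\otimes\LL^p\otimes M^{-1}.
\end{equation*}
For $\lambda=(1^p)$ we have $\lambda_1=1$ and ${\rm corank}(\lambda)=p$.
The condition in Theorem \ref{thm: cover} for $k=p$ is therefore $p<n-p$. This holds, and we have a contradiction.

The last assertion follows because rationally connected curves and surfaces are rational.
\end{proof}

\begin{remark}
The case $\lambda=(1^p)$ of Theorem \ref{thm: cover} can also be viewed as the Bogomolov--Sommese theorem
transported by the Hodge star $\Omega_X^p\simeq\Omega_X^{n-p}\otimes\LL^{2p-n}$.
The untwisted vanishing theorems do not suffice for Theorem \ref{thm: rational}.
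An $m$-canonical form on $Y$ produces a modular form of weight $((m^p),mp)$,
which is outside the vanishing range when $p\geq2$ and $m$ is large.
\end{remark}

\begin{example}\label{ex: theta}
Let $X$ be the Siegel modular $3$-fold of level $(4,8)$, so that $n=3$.
We use classical facts on theta constants (see \cite{Ig}).
Their quotients are rational functions on $X$.
In terms of the algebraically independent theta constants $x_0,\dots,x_3$ of the second order, we have
\begin{align*}
\theta_{0000}^2&=x_0^2+x_1^2+x_2^2+x_3^2, & \theta_{0100}^2&=2(x_0x_1+x_2x_3),\\
\theta_{0011}^2&=x_0^2-x_1^2-x_2^2+x_3^2, & \theta_{1001}^2&=2(x_0x_2-x_1x_3).
\end{align*}
Put $z_{\pm}=x_0\pm ix_3$ and $w_{\pm}=x_1\mp ix_2$.
These four quadrics span the same space as $z_+z_-$, $w_+w_-$, $z_+w_+$, $z_-w_-$.
Hence the only algebraic relation between the four theta constants is Riemann's relation
\begin{equation*}
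\theta_{0000}^4=\theta_{0011}^4+\theta_{0100}^4+\theta_{1001}^4 .
\end{equation*}
Thus $X$ dominates the Fermat quartic $K3$ surface, and the bound in Theorem \ref{thm: rational} is optimal for $n=3$.
Moreover, two distinct even theta constants of genus $2$ have no common zero.
So $\theta_{0000}/\theta_{0011}$ is a non-constant morphism $X\to\proj^1$.
This shows that the statement for divisors in Theorem \ref{thm: morphism} (2) needs a lower bound on $n$.
\end{example}

\end{document}
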